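\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nat}{\mathbb{Z}_+}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the Slowest Tail Decay\\ in Fluid-Stable Multiclass Queueing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the fluid limit model of a Markovian queueing network is stable, then the steady-state queue lengths have moments of every order. Gamarnik and Meyn showed that the mean of $\|Q\|^{\log\|Q\|}$ can nevertheless be infinite. This left open whether fluid stability implies anything beyond polynomial moments.

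We show that it does not. For every function $\Psi$ that outgrows all powers, we construct a deterministic, stationary, non-idling policy for the Rybko--Stolyar network whose fluid limit model is almost surely stable, and for which $\pr(\|Q\|\ge s)\ge 1/\Psi(s)$ in steady state for all large $s$. All service rates are finite. We also determine the slowest possible decay for every choice of rates under which the server loads are below one. It is $e^{-\Theta(s)}$, $e^{-\omega(\sqrt s)}$ or $s^{-\omega(1)}$, according as the load of the virtual station is less than, equal to, or greater than one.
\end{abstract}

\section{Introduction}

The rate at which the steady-state probability of a long queue tends to zero is a basic measure of the performance of a network. In a Markovian multiclass network this rate is exponential whenever a piecewise linear Lyapunov function is available \cite{DownMeyn,BGT}. Without such a function even stability is a delicate matter. Kumar and Seidman \cite{KS} and Rybko and Stolyar \cite{RS} found that the network of Figure~\ref{fig}, the \emph{KSRS network}, can be unstable although both servers have load below one.

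The standard route to stability is the fluid limit model \cite{RS,Stolyar,Dai}. Dai and Meyn \cite{DaiMeyn} proved that it also yields tail bounds. If the fluid limit model of a Markovian network is stable, then its invariant measure $\pi$ satisfies
\begin{equation}\label{moment}
\E_\pi[\Psi(\|Q(0)\|)]<\infty
\end{equation}
for every power $\Psi(s)=s^p$. The method has since been extended to general Markov processes, again with polynomial conclusions \cite{FMMP,ConnorFort}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,b/.style={draw,minimum size=7mm}]
\node[b] (1) at (0,1.1) {1}; \node[b] (2) at (4,1.1) {2};
\node[b] (4) at (0,0) {4};   \node[b] (3) at (4,0) {3};
\draw[rounded corners] (-.7,-.6) rectangle (.7,1.7);
\draw[rounded corners] (3.3,-.6) rectangle (4.7,1.7);
\node at (0,-1) {server 1}; \node at (4,-1) {server 2};
\draw[->] (-2,1.1) node[left] {$\lambda_1$} -- (1);
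\draw[->] (1) -- (2); \draw[->] (2) -- (6,1.1);
\draw[->] (6,0) node[right] {$\lambda_3$} -- (3);
\draw[->] (3) -- (4); \draw[->] (4) -- (-2,0);
\end{tikzpicture}
\caption{The KSRS network.}\label{fig}
\end{figure}

Gamarnik and Meyn \cite{GM} disproved the conjecture that \eqref{moment} holds with an exponential $\Psi$. They gave a stable policy for the KSRS network under which \eqref{moment} fails for $\Psi(s)=s^{\log s}$. Their policy is randomized, two of the service rates are infinite, and the server loads are taken close to one. To our knowledge this is the strongest counterexample so far. It says nothing about functions such as $s^{\log\log s}$, which lie between the powers and $s^{\log s}$.

We close this gap: \emph{no superpolynomial moment follows from stability of the fluid limit model}. Our policies are deterministic and do not depend on the rates, the service rates are finite, and the tail is bounded from below at every large $s$. In addition we describe the whole parameter range of the KSRS network. Let $\rho_*$ be the sum of the loads of buffers 2 and 4, which form a virtual station in the sense of \cite{DVV}.
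\begin{itemize}
\item If $\rho_*>1$, a fluid-stable policy has tail $s^{-u(s)}$ with $u(s)\to\infty$, and $u$ can diverge arbitrarily slowly.
\item If $\rho_*=1$, a fluid-stable policy has tail $e^{-u(s)\sqrt s}$ with $u(s)\to\infty$, and again $u$ can diverge arbitrarily slowly.
\item If $\rho_*<1$, the tail is always exponential. This case is essentially known \cite{BZ,DownMeyn,BGT} and is included for completeness.
\end{itemize}

From \cite{GM} we take the idea of letting each unstable Rybko--Stolyar cycle survive with a small probability, and of multiplying these probabilities over a sequence of growing cycles. To come close to a power law, the survival probability has to vanish arbitrarily slowly. It is then not summable, even along a geometric sequence of scales, and almost sure stability cannot be obtained from a union bound. We overcome this by placing a \emph{gate} at the end of each half-cycle. Whatever the initial state, the cycle can continue only if the \emph{first} service times along one of the two routes are atypical. A single random variable therefore controls all initial states and all scales at once.

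Section~\ref{s:model} contains the model and the main results. Section~\ref{s:upper} gives upper bounds on the tail that hold for every stable policy. The policy is defined in Section~\ref{s:policy}, its stability is proved in Section~\ref{s:stab}, and the matching lower bounds are proved in Section~\ref{s:lower}. Two elementary lemmas are left to the appendix.

Throughout, $\|\cdot\|$ is the $L_1$ norm and $e_i$ is the $i$th unit vector. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the rates, the policy and other fixed parameters, but not on $x,n,s$ or the sample path. The symbols $O$, $o$ and $\Theta$ refer to large values of the argument, and $\omega(f)$ denotes a function whose ratio to $f$ tends to infinity.

\section{Model description and main result}\label{s:model}

We use the Markovian model of \cite{GM}, with finite rates. There are $N$ buffers, each attached to one unit-speed server. A job that completes service moves to a prescribed next buffer or leaves, and every job leaves after finitely many services. The \emph{primitive processes} are independent Poisson processes: $A_i$ has rate $\lambda_i\ge0$ and counts external arrivals to buffer $i$, and $S_i$ has rate $\mu_i\in(0,\infty)$. If $Z_i(t)$ is the service time given to buffer $i$ during $[0,t]$, then
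\begin{equation}\label{dyn}
D_i(t)=S_i(Z_i(t)),\qquad Q_i(t)=Q_i(0)+A_i(t)+\sum_{j\to i}D_j(t)-D_i(t),
\end{equation}
where $j\to i$ means that buffer $j$ feeds buffer $i$.

By a \emph{policy} we always mean a stationary non-idling one. Thus $\frac{d}{dt}Z_i(t)=\phi_i(Q(t))$, where $\phi_i(x)\ge0$ vanishes if $x_i=0$, and the $\phi_i(x)$ add up to one at each non-empty server. The policy is \emph{pure} if each $\phi_i$ takes values in $\{0,1\}$, so that neither randomization nor processor sharing is used.

Under any policy $Q$ is a Markov process on $\nat^N$, with transition function $P^t$, and the origin is accessible from every state. Hence there is at most one invariant probability measure $\pi$. We write
\[
\bar\pi(s)=\pi\{x:\|x\|\ge s\}.
\]
Let $Q(t;x)$ be the solution of \eqref{dyn} with $Q(0)=x$, the same primitive processes being used for all $x$. We discard the null event on which two transitions coincide for some $x$.

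A \emph{fluid limit} is a locally uniform limit $q(t)=\lim_j\kappa_j^{-1}Q(\kappa_jt;x^j)$, where $\kappa_j\to\infty$ and the $x^j$ are arbitrary initial states. The fluid limit model is \emph{stable} if there is a constant $T_0$ such that, with probability one, every fluid limit with $\|q(0)\|=1$ vanishes on $[T_0,\infty)$. This is the definition in \cite{GM}, except that only the states $x^j=\lfloor\kappa_jx\rfloor$ are considered there.

For the upper bounds a weaker notion suffices, one that depends only on the law of $Q$. A policy is \emph{stable in probability} if there is $T$ such that for every $\delta>0$,
\begin{equation}\label{inprob}
p(n,\delta):=\max_{\|x\|=n}\pr_x\Big(\min_{t\le Tn}\|Q(t)\|>\delta n\Big)\longrightarrow0\qquad(n\to\infty).
\end{equation}
The scaled paths are almost surely precompact, by the strong law of large numbers. Hence stability of the fluid limit model implies \eqref{inprob}.

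Our starting point is the following theorem, which will also follow from Proposition~\ref{p:general}.

\begin{theorem}[Dai and Meyn \cite{DaiMeyn}]\label{t:DM}
If the fluid limit model is stable, then $\pi$ exists and $\bar\pi(s)=o(s^{-p})$ for every $p$.
\end{theorem}

In the KSRS network the routes are $1\to2$ and $3\to4$, with arrival rates $\lambda_1,\lambda_3>0$. Server~1 holds buffers 1 and 4, and server~2 holds buffers 2 and 3. Put
\[
\rho_1=\frac{\lambda_1}{\mu_1},\quad \rho_2=\frac{\lambda_1}{\mu_2},\quad
\rho_3=\frac{\lambda_3}{\mu_3},\quad \rho_4=\frac{\lambda_3}{\mu_4},\qquad \rho_*=\rho_2+\rho_4 .
\]
Our only assumption on the rates is the usual load condition
\begin{equation}\label{load}
\rho_1+\rho_4<1,\qquad \rho_2+\rho_3<1 .
\end{equation}

A \emph{gauge} is a non-decreasing unbounded function $h:[1,\infty)\to[1,\infty)$ such that $h(s)/s$ is non-increasing. It is \emph{admissible} if $h(s)/s^\alpha$ is non-increasing for some $\alpha<1$. Admissible gauges can grow arbitrarily slowly (Lemma~\ref{l:minorant}).

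\begin{theorem}\label{t:main}
For every admissible gauge $h$ there is a pure policy $\phi^h$ for the KSRS network, not depending on the rates, with the following properties whenever \eqref{load} holds.
\begin{enumerate}
\item The fluid limit model is stable.
\item The invariant measure satisfies
\[
-\log\bar\pi(s)=
\begin{cases}
\Theta(s) & \text{if }\rho_*<1,\\[2pt]
\Theta\big(\sqrt{s\,h(s)}\big) & \text{if }\rho_*=1,\\[2pt]
\Theta\big(\int_1^s h(u)\,\frac{du}{u}\big) & \text{if }\rho_*>1 .
\end{cases}
\]
\end{enumerate}
\end{theorem}

Suppose for instance that $\rho_*>1$. Then $h(s)=s^\alpha$ gives the tail $e^{-\Theta(s^\alpha)}$, for any $\alpha\in(0,1)$. The choice $h(s)=2+\log s$ gives $s^{-\Theta(\log s)}$, the order that appears in \cite{GM}, and $h(s)=2+\log(1+\log s)$ gives $s^{-\Theta(\log\log s)}$. The next theorem shows that the policies $\phi^h$ exhaust the slow rates of decay.

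\begin{theorem}\label{t:sharp}
Consider the KSRS network with rates satisfying \eqref{load}.
\begin{enumerate}
\item If $\rho_*<1$, then under every policy the fluid limit model is stable and $-\log\bar\pi(s)=\Theta(s)$.
\item Suppose that $\rho_*\ge1$. Let $L(s)=\sqrt s$ if $\rho_*=1$, and $L(s)=\log s$ if $\rho_*>1$. For any function $\Psi:[0,\infty)\to[1,\infty)$ the following are equivalent.
\begin{enumerate}
\item $\log\Psi(s)/L(s)\to\infty$ as $s\to\infty$.
\item Under some pure policy the fluid limit model is stable and $\Psi(s)\bar\pi(s)\to\infty$.
\item Some policy is stable in probability and has $\liminf_s\Psi(s)\bar\pi(s)>0$.
\end{enumerate}
The policy in {\rm(b)} can be chosen so that also $\Psi(t)\,\|P^t(x,\cdot)-\pi\|_{\rm TV}\to\infty$ as $t\to\infty$, for every $x$.
\end{enumerate}
\end{theorem}

For non-decreasing $\Psi$, statement (b) implies $\E_\pi[\Psi(\|Q(0)\|)]=\infty$. Taking $\rho_*>1$, we see that Theorem~\ref{t:DM} cannot be improved. The same is true of the polynomial rates of convergence in total variation obtained in \cite{DaiMeyn}.

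\section{Upper bounds for stable Markovian networks}\label{s:upper}

We first show how the speed of convergence in \eqref{inprob} controls the tail. Given a gauge $h$, we say that the network is \emph{$h$-stable} if there is $T\ge1$ such that for every $\delta>0$, and some $c=c(\delta)>0$,
\[
p(n,\delta)\le e^{-c\,h(n)}\qquad\text{for all large }n .
\]

\begin{lemma}\label{l:some}
If a policy is stable in probability, then the network is $h$-stable for some admissible $h$.
\end{lemma}

\begin{proof}
Choose $\delta_n\downarrow0$ so slowly that $p(n,\delta_n)\to0$. By Lemma~\ref{l:minorant} there is an admissible $h$ with $p(n,\delta_n)\le e^{-h(n)}$ for large $n$.
\end{proof}

For a gauge $f$ let $I_f(s)=\int_1^s f(u)\,du/u$ for $s\ge1$, and $I_f(s)=0$ for $s<1$. This function is concave on $[1,\infty)$, and for $K\ge1$,
\begin{equation}\label{If}
\begin{gathered}
I_f(s)\le f(1)s,\qquad I_f(Ks)\le I_f(K)+KI_f(s),\\
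I_f(s)-I_f(s/2)\to\infty,\qquad I_f(s)/\log s\to\infty .
\end{gathered}
\end{equation}
If $h$ is a gauge then so is $\hat h(s)=\sqrt{s\,h(s)}$, and $(1-1/s)\hat h(s)\le I_{\hat h}(s)\le2\hat h(s)$.

The next lemma rests on a drift inequality at state-dependent times, a technique developed in \cite{MT,ConnorFort}.

\begin{lemma}\label{l:drift}
Consider an $h$-stable network. Let $f$ be a gauge, put $F=I_f$, and let $V$ satisfy $\|x\|\le V(x)\le K\|x\|$. Suppose that, for all large $n=\|x\|$,
\begin{equation}\label{growth}
\E_x[e^{Y}]\le e^{Ch(n)},\qquad\text{where }\ Y=\frac{f(n)}{n}\,\sup_{0\le t\le Tn}\big(V(Q(t))-V(x)\big).
\end{equation}
Then $\pi$ exists, and for all $x$, $s$ and integers $J\ge1$,
\begin{equation}\label{tailbd}
\bar\pi(s)\le Ce^{-cF(s)},\qquad
\pr_x\Big(\sup_{t\le J}\|Q(t)\|\ge s\Big)\le CJ\,e^{CF(\|x\|)-cF(s)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $n=\|x\|$ be large, put $v=V(x)$, and define
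\[
\tau=Tn\wedge\inf\{t\ge1:V(Q(t))\le v/2\},\qquad B=\{V(Q(\tau))>v/2\}.
\]
On $B$, either $\|Q\|>n/(2K)$ throughout $[0,Tn]$, or at least $n/2$ services are completed in $[0,1]$. The second event has probability $O(e^{-n})$, so $\pr_x(B)\le e^{-ch(n)}$. By concavity, and since $f(v)/v\le f(n)/n$, we have $F(V(Q(\tau)))-F(v)\le Y$. Put $U=\exp(\theta F(V))$ with $0<\theta<1$. H\"older's inequality gives
\[
\frac{\E_x[U(Q(\tau))]}{U(x)}\le e^{-\theta(F(v)-F(v/2))}+\big(\E_x[e^Y]\big)^{\theta}\,\pr_x(B)^{1-\theta}.
\]
Fix $\theta$ so small that the right side tends to zero. It is then at most $1/2$ for $n\ge n_0$, say. For $n<n_0$ we redefine $\tau=1$. Since $U(y)\le e^{C\|y\|}$, there is $b$ such that $\E_x[U(Q(\tau))]\le U(x)/2+b$ for all $x$.

Iterating $\tau$ yields stopping times $0=\tau_0<\tau_1<\cdots$ with
\[
1\le\tau_{j+1}-\tau_j\le T(1+\|Q(\tau_j)\|),\qquad \E_x[U(Q(\tau_j))]\le U(x)+2b .
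\]
Let $\xi_j=\tau_{j+1}-\tau_j$ if $\|Q\|\ge s$ at some time in $[\tau_j,\tau_{j+1}]$, and let $\xi_j=0$ otherwise. Condition on $Q(\tau_j)=y$, and fix a small $\epsilon>0$. If $\|y\|\le\epsilon s$, then $\xi_j>0$ requires $s/2$ arrivals within time $T(1+\epsilon s)$, so the conditional mean of $\xi_j$ is at most $Ce^{-cs}$. If $\|y\|>\epsilon s$, then by \eqref{If},
\[
\xi_j\le T(1+\|y\|)\le CU(y)^{1/2}\le CU(y)e^{-\theta F(\epsilon s)/2}.
\]
Using \eqref{If} again, we obtain $\E_x[\xi_j]\le CU(x)e^{-cF(s)}\le Ce^{CF(\|x\|)-cF(s)}$.

The sum $\xi_0+\dots+\xi_{J-1}$ is at least one if the set $\{\|y\|\ge s\}$ is visited during $[0,J]$. This proves the second bound in \eqref{tailbd}. The same sum dominates the time spent in that set, so
\[
\frac1J\int_0^J\pr_0(\|Q(t)\|\ge s)\,dt\le Ce^{-cF(s)}\qquad\text{for all }J,s .
\]
These time averages are therefore tight, and the communicating class of the origin is positive recurrent. Letting $J\to\infty$ gives the first bound.
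\end{proof}

\begin{prop}\label{p:general}
Every $h$-stable network satisfies \eqref{tailbd} with $F=I_h$.
\end{prop}

\begin{proof}
Take $V=\|\cdot\|$ and $f=h$. The supremum in \eqref{growth} is at most the number of arrivals in $[0,Tn]$. As $h(n)/n$ is bounded, $\E_x[e^Y]\le\exp\big(Cn(e^{h(n)/n}-1)\big)\le e^{Ch(n)}$.
\end{proof}

From now on we consider the KSRS network and assume \eqref{load}. Let $\Pi$ range over the six primitive processes, let $\nu$ be the rate of $\Pi$, and put
\[
\Delta(t)=1+\max_\Pi\,\sup_{u\le t}|\Pi(u)-\nu u| .
\]
The function $V$ below is a piecewise linear Lyapunov function of the kind introduced in \cite{BZ,DaiWeiss}. We need a pathwise estimate for it that remains valid at $\rho_*=1$.

\begin{lemma}\label{l:V}
Suppose that $\rho_*\le1$, and let $\epsilon=\frac12\min(1-\rho_*,\,1-\rho_1-\rho_4,\,1-\rho_2-\rho_3)\ge0$. There is a function $V$ with $\|x\|\le V(x)\le K\|x\|$ and the following property. For any $\delta,T>0$ there is $C$ such that, under any policy,
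\[
V(Q(t;x))\le\max\big(V(x)-\epsilon t,\ \delta n\big)+C\Delta(Tn)\qquad\text{for all }x,\ n\ge1,\ t\le Tn .
\]
\end{lemma}

\begin{proof}
Let $\beta_i=\rho_i+\epsilon$ for $i=2,4$, and set
\[
G_1(x)=(1-\beta_4)\frac{x_1}{\lambda_1}+\beta_4\frac{x_3+x_4}{\lambda_3},\qquad
G_2(x)=(1-\beta_2)\frac{x_3}{\lambda_3}+\beta_2\frac{x_1+x_2}{\lambda_1}.
\]
Let $V=K_0\max(G_1,G_2)$, with $K_0\ge1$ so large that $V(x)\ge\|x\|$. Since $\beta_2+\beta_4\le1$, we have $G_2\le G_1$ when server 2 is empty, and $G_1\le G_2$ when server 1 is empty. Below, all times lie in $[0,Tn]$ and $\Delta=\Delta(Tn)$.

Up to an error $C\Delta$, the increment of $G_1(Q)$ over $[a,b]$ equals
\[
(b-a)-\frac{1-\beta_4}{\rho_1}\big(Z_1(b)-Z_1(a)\big)-\frac{\beta_4}{\rho_4}\big(Z_4(b)-Z_4(a)\big).
\]
Both fractions are at least $1+\epsilon$. The same computation applies to $G_2$. Thus, if server $j$ is busy on $[a,b)$, then
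\begin{equation}\label{Gj}
G_j(Q(b))\le G_j(Q(a))-\epsilon(b-a)+C\Delta .
\end{equation}
We claim that if one of the servers, say server 1, is busy throughout $[a,b)$, then
\begin{equation}\label{Vab}
V(Q(b))\le V(Q(a))-\epsilon(b-a)+C\Delta .
\end{equation}
Only $G_2(Q(b))$ has to be bounded, and we may assume that server 2 is non-empty at time $b$. Let $a'\ge a$ be the smallest time such that it is non-empty on $[a',b]$. If $a'=a$, use \eqref{Gj} with $j=2$. Otherwise server 2 is empty just before $a'$, so $G_2(Q(a'))\le G_1(Q(a'))+C$. Now use \eqref{Gj} with $j=1$ on $[a,a']$ and with $j=2$ on $[a',b]$. This proves \eqref{Vab}.

To prove the lemma we may assume $V(Q(t))\ge\delta n$. Let $a$ be the smallest time such that $V(Q)\ge\delta n$ on $[a,t]$. Either $a=0$ or $V(Q(a))\le\delta n+C$, so it suffices to obtain \eqref{Vab} for $b=t$, with $C$ depending on $\delta$ and $T$. At each time in $[a,t]$ some server holds at least $\delta n/(2K)$ jobs, and an interval of length $u$ contains at most $C(u+\Delta)$ transitions. Hence there is $c_1>0$ such that, if $\Delta\le c_1n$, every subinterval of $[a,t]$ of length at most $c_1n$ has a server that is busy throughout. In that case we add \eqref{Vab} over at most $1+T/c_1$ subintervals. If $\Delta>c_1n$, the inequality holds because both $t-a$ and the number of transitions in $[a,t]$ are at most $C\Delta$.
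\end{proof}

\begin{prop}\label{p:KSRS}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $\rho_*<1$, then under every policy the fluid limit model is stable and $\bar\pi(s)\le Ce^{-cs}$.
\item[\rm(ii)] If $\rho_*=1$ and the network is $h$-stable, then $\bar\pi(s)\le Ce^{-c\sqrt{s\,h(s)}}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Here $\epsilon>0$. For $\|x\|=n$ and $Kn/\epsilon\le t\le Tn$, Lemma~\ref{l:V} gives $\|Q(t;x)\|\le\delta n+C\Delta(Tn)$. Since $\Delta(t)/t\to0$ almost surely and $\delta,T$ are arbitrary, the fluid limit model is stable. By Lemma~\ref{l:poisson}(i) the network is $h$-stable with $h(s)=s$, and Proposition~\ref{p:general} applies.

(ii) Use Lemma~\ref{l:drift} with $f=\hat h$ and the function $V$ of Lemma~\ref{l:V}. Taking $\delta=1$ in the latter, we get $Y\le C\sqrt{h(n)/n}\,\Delta(Tn)$. Thus \eqref{growth} follows from Lemma~\ref{l:poisson}(i).
\end{proof}

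\section{Scheduling policy}\label{s:policy}

Fix an admissible gauge $h$. The \emph{mirror image} of a state $x$ is $x'=(x_3,x_4,x_1,x_2)$. This map exchanges the two routes and the two servers, and we also use a prime for the image of a set. Define
\begin{align*}
\cM&=\{x:\ x_2=0,\ \ 3\le x_4\le(x_1+x_3)\log(1+x_1+x_3)\},\\
\cT&=\{(y,j,1,2):\ y\ge2,\ \ h(y)\le j\le y\},\\
\cD&=\{(y,j,1,1):\ y\ge2,\ \ 1\le j\le y\},\\
\cE&=\{(y,0,j,1):\ y\ge2,\ \ j\in\{0,1\}\}.
\end{align*}
These four sets and their four mirror images are pairwise disjoint. We call their elements \emph{exceptional}. The policy $\phi^h$ is the following preemptive rule.
\begin{enumerate}
\item[(i)] Server 1 serves buffer 4 on $\cM\cup\cT\cup\cE\cup\cD'$. In all other states it gives priority to buffer~1.
\item[(ii)] Server 2 serves buffer 2 on $\cM'\cup\cT'\cup\cE'\cup\cD$. In all other states it gives priority to buffer~3.
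\end{enumerate}
This is a pure non-idling policy. It is invariant under the mirror map, so each statement below has a mirror version.

Outside the exceptional states the entry buffers have priority, which is a stable rule. On $\cM$ and $\cM'$ the network follows the two halves of the unstable cycle of \cite{KS,RS}. In $\cM$, buffer 2 is starved while jobs accumulate in buffer 1. For the cycle to continue, buffer 4 must be emptied while buffer 1 is still long, but the rule on $\cM$ only brings $Q_4$ down to 2. The last two jobs must pass the gate formed by $\cT$ (top), $\cD$ (descent) and $\cE$ (exit). The first leaves when $Q_2$ has risen to height $h$, and the second when $Q_2$ has fallen back to zero against its drift.

The stability proof uses only the following properties.

\begin{lemma}\label{l:policy}
Under $\phi^h$ the following hold in every state $x$.
\begin{enumerate}
\item[\rm(P1)] If $x_1\ge1$ and buffer 2 is in service, then buffer 1 is in service.
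\item[\rm(P2)] If $x_1\ge2$ and buffer 4 is in service, then $x\in\cM$, $x\in\cT$ or $x\in\cE$, according as $x_4\ge3$, $x_4=2$ or $x_4=1$.
\item[\rm(P3)] If $x\in\cT$, then $x_2\ge h(\|x\|)/4$.
\item[\rm(P4)] If $x$ is exceptional, then $\|x\|\le C(x_1+x_3)\log(2+x_1+x_3)$, with $C$ an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x_1\ge1$ and buffer 1 is not served. Then $x\in\cM\cup\cE$, where $x_2=0$, or $x\in\cT\cup\cD'$, where buffer 3 is non-empty and has priority. This gives (P1). It also gives (P2), because $x_1=1$ on $\cD'$. On $\cT\cup\cD\cup\cE$ we have $\|x\|\le2x_1+3\le4x_1$. This implies (P3), since $h(s)/s$ is non-increasing. Together with the definition of $\cM$ it implies (P4).
\end{proof}

\section{Stability of the fluid limit model}\label{s:stab}

In this section we prove Part 1 of Theorem~\ref{t:main}. By Proposition~\ref{p:KSRS}(i) we may assume that $\rho_*\ge1$. Then \eqref{load} gives $\rho_1<\rho_2$ and $\rho_3<\rho_4$, that is,
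\begin{equation}\label{mu}
\mu_1>\mu_2,\qquad\mu_3>\mu_4 .
\end{equation}

\begin{theorem}\label{t:stab}
Suppose that $\rho_*\ge1$. Under $\phi^h$ the network is $h$-stable. Moreover there is $T_0$, depending only on the rates, such that almost surely, for all large $n$,
\begin{equation}\label{as}
\max_{\|x\|\le n}\ \sup_{T_0n\le t\le n^2}\|Q(t;x)\|\le\sqrt n .
\end{equation}
In particular the fluid limit model is stable.
\end{theorem}

The core of the proof is deterministic. Write $\nu^\pm=(1\pm\eta)\nu$ for any rate $\nu$. By \eqref{load} and \eqref{mu} we can fix $\eta\in(0,1)$ so small that
\[
\mu_1^->\mu_2^+,\qquad\mu_3^->\mu_4^+,\qquad
\frac{\lambda_1^+}{\mu_1^-}+\frac{\lambda_3^+}{\mu_4^-}<1,\qquad
\frac{\lambda_3^+}{\mu_3^-}+\frac{\lambda_1^+}{\mu_2^-}<1 .
\]
Let $W(t)$ be the smallest number $W\ge1$ such that each primitive process $\Pi$, of rate $\nu$, satisfies
\begin{equation}\label{W}
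\nu^-(b-a)-W\le\Pi(b)-\Pi(a)\le\nu^+(b-a)+W\qquad(0\le a\le t,\ b\ge a).
\end{equation}
Put $R=W(0)$. By Lemma~\ref{l:poisson}(ii), $W(t)$ grows at most logarithmically. The gauge $h$ may grow much more slowly than that, so it is essential that the height of the gate be compared with $R$ and not with $W(t)$.

\begin{lemma}\label{l:basic}
Let $a\le t$, $a\le b$ and $W=W(t)$. The following statements and their mirror versions hold, with constants depending only on the rates.
\begin{enumerate}
\item[\rm(i)] Put $G(x)=x_1/\mu_1^-+(x_3+x_4)/\mu_4^-$. If server 1 is busy on $[a,b)$, then
\[
G(Q(b))\le G(Q(a))-c(b-a)+CW .
\]
\item[\rm(ii)] If $b\le t$ and buffer 1 is in service at all times in $[a,b)$ at which $Q_1\ge2$, then
\[
Q_1(b)\le\max(Q_1(a),2)+2W .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z_i(a)\le a$, the bounds \eqref{W} apply to $S_i$ on $[Z_i(a),Z_i(b)]$. Part (i) follows, because the increments of $Z_1$ and $Z_4$ add up to $b-a$. In (ii) we may assume $Q_1(b)>2$. Let $a'\ge a$ be the smallest time such that $Q_1\ge2$ on $[a',b]$. Then $Q_1(a')\le\max(Q_1(a),2)$, and $Q_1(b)-Q_1(a')\le(\lambda_1^+-\mu_1^-)(b-a')+2W\le2W$.
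\end{proof}

\begin{prop}\label{p:drain}
There are constants $T_0,C_0\ge1$, depending only on the rates, with the following property. Let $\|x\|\le n$, $1\le m\le n$ and $W=W(T_0n)$. If
\begin{equation}\label{good}
h(m)\ge C_0R\qquad\text{and}\qquad m\ge C_0W\log(2+W),
\end{equation}
then under $\phi^h$ we have $\|Q(t;x)\|\le m$ for some $t\le T_0n$.
\end{prop}

\begin{proof}
If $W(a)\le n$, then $\|Q(a)\|\le C(a+n)$. By Lemma~\ref{l:basic}(i), each server is then empty at some time in $[a,C_2(a+n)]$, where $C_2\ge1$ depends only on the rates. Put $t_0=0$ and $t_{j+1}=C_2(t_j+n)$, and define $T_0$ by $t_3=T_0n$. Since \eqref{good} implies $W\le n$,
\begin{equation}\label{empties}
\text{each server is empty at some time in each of }[0,t_1],\ [t_1,t_2],\ [t_2,t_3].
\end{equation}
Suppose, for a contradiction, that $\|Q(t)\|>m$ on $[0,t_3]$. Put $\ell=2+2W$.

\medskip\noindent\emph{Step 1: the gate is closed.} Let $C_1\ge0$ be given. We claim that the following holds if $C_0$ is large enough in terms of $C_1$ and the rates.
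\begin{quote}
Let $a\le b\le t_3$, and suppose that $Q_1\ge2$ and $Z_2\le Z_1+C_1R$ on $[a,b)$. If $Q_4(a)\ge2$, then $Q_4(b)\ge1$.
\end{quote}
If not, $Q_4$ jumps from 2 to 1 and later from 1 to 0 during $(a,b]$. By (P2) there are times $t'<t''$ in $[a,b)$ with $Q(t')\in\cT$ and $Q(t'')\in\cE$. Since $Q_2(t'')=0$, we have $D_1(t'')\le D_2(t'')$. With $z=Z_2(t'')$ this gives
\[
\mu_1^-(z-C_1R)-R\le S_1(Z_1(t''))\le S_2(z)\le\mu_2^+z+R .
\]
Hence $z\le C(1+C_1)R$, and so $D_2(t'')\le C(1+C_1)R$. On the other hand, all jobs present in buffer 2 at time $t'$ have left by time $t''$. By (P3), $D_2(t'')\ge h(m)/4\ge C_0R/4$. These bounds are incompatible for large $C_0$.

\medskip\noindent\emph{Step 2: there is $w\le t_2$ with $Q_1(w)\le\ell$ and $Q_3(w)\le\ell$.} For $i=1,3$ let $\sigma_i=\inf\{t\ge0:Q_i(t)\le1\}$. By \eqref{empties} both times are at most $t_1$, and by symmetry we may assume $\sigma_1\le\sigma_3$. If $Q_1(\sigma_3)\le\ell$, take $w=\sigma_3$.

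Otherwise, let $[u,w)$ be the maximal interval containing $\sigma_3$ on which $Q_1\ge2$. Then $u>\sigma_1$, $Q_1(u)=2$, $w\le t_2$ and $Q_1(w)=1$. It remains to bound $Q_3(w)$. Since $Q_1(\sigma_3)>\ell$, Lemma~\ref{l:basic}(ii) shows that buffer 4 is in service at some time $v\in[u,\sigma_3)$. We have $Q_3\ge2$ on $[0,v]$, so (P2) gives $Q(v)\in\cM$. Thus
\[
Q_2(v)=0,\qquad Q_4(v)\ge3 .
\]

We next show that buffer 2 has received little service by time $v$:
\begin{equation}\label{fresh}
Z_2(v)\le C_1R,\qquad\text{with $C_1$ depending only on the rates.}
\end{equation}
The mirror version of (P1) gives $Z_4\le Z_3$ on $[0,v]$. Since $Q_2(v)=0$, the mirror version of Step 1, with constant $0$, shows that $Q_2\le1$ on all of $[0,v]$. By the mirror version of (P2), at any time $t\le v$ at which buffer 2 is in service we therefore have $Q(t)\in\cE'$. That is,
\[
Q_1(t)\le1,\qquad Q_2(t)=1,\qquad Q_4(t)=0 .
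\]
Fix such a $t$. From $Q_4(t)=0$ we get $S_3(Z_3(t))\le S_4(Z_4(t))\le S_4(Z_3(t))$, whence $Z_3(t)\le2R/(\mu_3^--\mu_4^+)$. Server 2 is busy on $[0,t]$, so $t=Z_2(t)+Z_3(t)\le Z_2(t)+CR$. When buffer 2 first enters service, buffers 1 and 2 hold at most two jobs in total. Consequently
\[
\mu_2^-Z_2(t)-R\le D_2(t)\le2+A_1(t)\le2+\lambda_1^+\big(Z_2(t)+CR\big)+R .
\]
As $\mu_2^->\lambda_1^+$, this gives $Z_2(t)\le C_1R$. The function $Z_2$ is continuous and increases only at such times $t$, so \eqref{fresh} follows.

By (P1), $Z_2-Z_1$ does not increase on $[v,w)$, so $Z_2\le Z_1+C_1R$ there. Step 1 now shows that $Q_4\ge1$ on $[v,w]$. Since also $Q_1\ge2$ on $[v,w)$, the process avoids $\cM'\cup\cT'\cup\cE'$ during this interval. By the mirror version of (P2), buffer 3 is served at all times in $[\sigma_3,w)$ at which $Q_3\ge2$. The mirror version of Lemma~\ref{l:basic}(ii) gives $Q_3(w)\le\ell$.

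\medskip\noindent\emph{Step 3: the network drains.} Let $w'$ be the first time in $[w,t_3]$ at which the state is exceptional, or $w'=t_3$ if there is none. Buffers 1 and 3 have priority on $[w,w')$, so $Q_1,Q_3\le2\ell$ on $[w,w']$ by Lemma~\ref{l:basic}(ii). If $Q(w')$ were exceptional, (P4) would give $\|Q(w')\|\le CW\log(2+W)\le m$ for large $C_0$, contrary to our assumption. Hence $Q_1,Q_3\le2\ell$ on $[t_2,t_3]$.

If server 1 is non-empty at time $t_3$, then by \eqref{empties} its current busy period began at a time $a\in(t_2,t_3]$. At that time $Q_1(a)+Q_4(a)=1$ and $Q_3(a)\le2\ell$. Lemma~\ref{l:basic}(i) gives $Q_1(t_3)+Q_4(t_3)\le CW$. The same bound holds at server 2. Thus $\|Q(t_3)\|\le CW\le m$ for large $C_0$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
Let $0<\delta\le1$, and apply Proposition~\ref{p:drain} with $m=\delta n$. We have $h(\delta n)\ge\delta h(n)$. By Lemma~\ref{l:poisson}(ii), with $T=T_0$ and $n$ large,
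\[
p(n,\delta)\le\pr\big(R>ch(n)\big)+\pr\big(W(T_0n)>cn/\log n\big)\le Ce^{-ch(n)}+Cne^{-cn/\log n}.
\]
Since $h(n)=O(n^\alpha)$ with $\alpha<1$, the network is $h$-stable.

Now take $m=\log^2n$, and let $\tau_{n,x}=\inf\{t:\|Q(t;x)\|\le m\}$. By Lemma~\ref{l:poisson}(ii) and the Borel--Cantelli lemma, almost surely $R<\infty$ and $W(T_0n)=O(\log n)$. As $h(m)\to\infty$, condition \eqref{good} holds for all large $n$. Therefore, almost surely,
\begin{equation}\label{hit}
\max_{\|x\|\le n}\tau_{n,x}\le T_0n\qquad\text{for all large }n .
\end{equation}
By the strong Markov property and Proposition~\ref{p:general}, the probability that $\tau_{n,x}$ is finite and $\|Q(\cdot\,;x)\|$ reaches $\sqrt n$ during $[\tau_{n,x},\tau_{n,x}+n^2]$ is at most
\[
Cn^2\exp\big(CI_h(m)-cI_h(\sqrt n)\big).
\]
Here $I_h(m)\le h(m)\log m$ and $I_h(\sqrt n)\ge h(m)\log(\sqrt n/m)$. For large $n$ the bound is thus at most $Cn^{2-ch(m)}$, which is $O(n^{-6})$. There are at most $(n+1)^4$ states with $\|x\|\le n$. The Borel--Cantelli lemma and \eqref{hit} now give \eqref{as}.

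Finally, let $q$ be a fluid limit with $\|q(0)\|=1$. Then $\|x^j\|/\kappa_j\to1$, and \eqref{as} with $n=\|x^j\|$ gives $q(t)=0$ for $t>T_0$. By continuity $q(T_0)=0$ as well.
\end{proof}

\section{Lower bounds on the tail probability}\label{s:lower}

We now complete the proofs of Theorems~\ref{t:main} and~\ref{t:sharp}. The total transition rate is bounded, so the cycle formula for the invariant measure gives
\begin{equation}\label{cycle}
\bar\pi(s)\ge c\,\pr_0\big(\|Q\|\text{ reaches $[s,\infty)$ before $Q$ returns to }0\big).
\end{equation}
Note also that under a pure policy every possible transition has probability at least $p_0$ of being the next one, where $p_0>0$ depends only on the rates.

Let $\gamma=\lambda_1/(\mu_4-\lambda_3)$ and $\gamma'=\lambda_3/(\mu_2-\lambda_1)$. These are the growth factors of the two halves of the unstable cycle. Their product
\[
\gamma\gamma'=\frac{\rho_2\rho_4}{(1-\rho_2)(1-\rho_4)}
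\]
equals one if $\rho_*=1$ and exceeds one if $\rho_*>1$. The next lemma shows that a half-cycle, including its gate, has probability at least $e^{-Ch(n)}$. At the same cost one can gain a further $\sqrt{n\,h(n)}$ jobs, and this gain drives the growth when $\rho_*=1$.

\begin{lemma}\label{l:half}
Suppose that $\rho_*\ge1$ and that $\phi^h$ is used. Let $Q(0)=ne_3$ with $n$ large. With probability at least $e^{-Ch(n)}$ the process reaches, before the origin, a state $me_1$ with
\[
\gamma n+\sqrt{n\,h(n)}\le m\le2\gamma n .
\]
\end{lemma}

\begin{proof}
Put $d=\sqrt{n\,h(n)}$. Admissibility gives $\sqrt n=o(d)$, $h(n)=o(d)$ and $d=o(n)$. With probability at least $p_0^3$ the first three transitions lead to $(0,0,n-3,3)$.

\medskip\noindent\emph{Crossing $\cM$.} From this state we run an auxiliary process $\tilde Q$, in which buffer 1 is never served and buffers 3 and 4 are served whenever they are non-empty. Its transition rates agree with those of $Q$ on $\cM$. Only its law matters, so for $i=3,4$ we let buffer $i$ complete a service at each jump time of $S_i$ at which it is non-empty. Then $\tilde Q_1=A_1$ and $\tilde Q_2=0$. Until $\tilde Q_4$ vanishes,
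\[
\tilde Q_3(t)+\tilde Q_4(t)=X(t):=n+A_3(t)-S_4(t).
\]
Let $K\ge3$ be an integer. Let $\tau$ be the first time that $X=K$, and $\zeta$ the first time that $\tilde Q_4=2$.

Put $r=\mu_4/\mu_3$, which is less than one by \eqref{mu}. Before time $\zeta$, the process $r^{\tilde Q_4}$ has drift zero when $\tilde Q_3>0$, and drift $(\mu_3-\mu_4)r^X$ when $\tilde Q_3=0$. The expected total time that $X$ spends at any one level is at most $1/(\mu_4-\lambda_3)$. By Dynkin's formula at time $\zeta\wedge\tau$,
\[
r^2\,\pr(\zeta\le\tau)\le r^3+\frac{\mu_3-\mu_4}{\mu_4-\lambda_3}\sum_{j>K}r^j .
\]
Fix $K$ so large that $\pr(\zeta>\tau)\ge(1-r)/2$ for all $n>K$.

Let $t_*=n/(4\mu_3)$, and consider the event
\[
B=\Big\{\zeta>\tau,\quad|\lambda_1\tau-\gamma n|\le d,\quad\sup_tX(t)\le2n,\quad S_3(t_*)\le n/3\Big\}.
\]
The time $\tau$ has mean $(n-K)/(\mu_4-\lambda_3)$ and variance $O(n)$, the walk $X$ has negative drift, and $S_3(t_*)$ has mean $n/4$. Hence each of the last three conditions has probability tending to one, and $\pr(B)\ge(1-r)/4$ for large $n$. On $B$ we have $t_*<\tau$, and $\tilde Q_3\ge n/2$ on $[0,t_*]$.

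Condition on a realization of $(A_3,S_3,S_4)$ in $B$. Then $A_1(\tau)$ is Poisson with mean $\Lambda=\lambda_1\tau$. For each integer $y$ satisfying
\begin{equation}\label{y}
\gamma n+2d\le y\le\gamma n+3d,
\end{equation}
Stirling's formula and the inequality $y\log(y/\Lambda)-y+\Lambda\le(y-\Lambda)^2/\Lambda$ give
\[
\pr(A_1(\tau)=y)\ge cy^{-1/2}e^{-(y-\Lambda)^2/\Lambda}\ge cn^{-1/2}e^{-Ch(n)} .
\]
Given $A_1(\tau)=y$, the variable $A_1(t_*)$ is binomial with mean $yt_*/\tau\ge\lambda_1t_*$. For large $n$ it therefore exceeds $\lambda_1t_*/2$ with probability at least $1/2$. There are at least $\sqrt n$ integers in \eqref{y}. It follows that, with probability at least $e^{-Ch(n)}$, the value $y=\tilde Q_1(\tau)$ satisfies \eqref{y} and
\[
\tilde Q_1+\tilde Q_3\ge cn,\qquad3\le\tilde Q_4\le2n\qquad\text{on }[0,\tau].
\]
For large $n$ such a path stays in $\cM$. Hence, with probability at least $e^{-Ch(n)}$, the process $Q$ itself reaches a state $(y,0,j,K-j)$ before the origin, with $y$ as in \eqref{y} and $0\le j\le K-3$.

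\medskip\noindent\emph{Passing the gate.} From that state, $j$ services at buffer 3 followed by $K-2$ services at buffer 4 lead through $\cM$ to $(y,0,0,2)$. Put $k=\lceil h(y)\rceil$ and $m=y-k$, and continue along the path
\begin{align*}
(y,0,0,2)&\xrightarrow{k\times S_1}(m,k,0,2)\xrightarrow{A_3}(m,k,1,2)\xrightarrow{S_4}(m,k,1,1)\xrightarrow{k\times S_2}(m,0,1,1)\\
&\xrightarrow{\ S_4\ }(m,0,1,0)\xrightarrow{S_3}(m,0,0,1)\xrightarrow{S_4}(m,0,0,0).
\end{align*}
Each of these transitions is possible under $\phi^h$. The services at buffers 1 and 3 take place in non-exceptional states. The first service at buffer 4 takes place in $\cT$, because $h(m)\le k\le m$ for large $n$. The services at buffer 2 take place in $\cD$, and the last two services at buffer 4 in $\cE$. At most $2K+2k+5$ transitions have been prescribed, and $k=O(h(n))$, so their probability is at least $e^{-Ch(n)}$. Since $k=o(d)$ and $d=o(n)$, the bounds on $m$ follow from \eqref{y}.
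\end{proof}

\begin{prop}\label{p:lower}
Let $f=h$ if $\rho_*>1$, and $f=\hat h$ if $\rho_*=1$. Under $\phi^h$ we have $\bar\pi(s)\ge e^{-CI_f(s)}$ for all large $s$.
\end{prop}

\begin{proof}
Write $F=I_f$, and apply Lemma~\ref{l:half} followed by its mirror version. Since $h(m)\le Ch(n)$, there is $n_0$ such that the following holds for $n\ge n_0$. Starting from $ne_3$, with probability at least $e^{-Ch(n)}$ the process reaches, before the origin, a state $n'e_3$ with
\[
n'\ge n^+:=\min\big(2n,\ \gamma\gamma'n+\gamma'\sqrt{n\,h(n)}\big).
\]
We have $n^+-n\ge cn$ if $\rho_*>1$, and $n^+-n\ge c\sqrt{n\,h(n)}$ if $\rho_*=1$. In both cases
\[
F(n^+)-F(n)\ge\frac{f(n)}{2n}(n^+-n)\ge c\,h(n).
\]
The probability of the cycle is therefore at least $\exp(-C_3[F(n^+)-F(n)])$ for a constant $C_3$.

Fix $s$, and let $g(n)$ be the probability, starting from $ne_3$, of reaching $\{\|x\|\ge s\}$ before the origin. We claim that
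\[
g(n)\ge\exp\big(-C_3\max(F(2s)-F(n),0)\big),\qquad n\ge n_0 .
\]
This is trivial for $n\ge s$. For $n<s$ we have $n<n^+\le2s$, and by the strong Markov property
\[
g(n)\ge e^{-C_3[F(n^+)-F(n)]}\inf_{n'\ge n^+}g(n').
\]
The claim follows by downward induction on $n$. The state $n_0e_3$ is reached from the origin by $n_0$ consecutive arrivals. Thus \eqref{cycle} gives $\bar\pi(s)\ge ce^{-C_3F(2s)}$, and \eqref{If} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and of Part 1 of Theorem~\ref{t:sharp}]
Suppose that $\rho_*<1$. For every policy, stability and the upper bound on $\bar\pi$ are given by Proposition~\ref{p:KSRS}(i). The lower bound $\bar\pi(s)\ge e^{-Cs}$ follows from \eqref{cycle} by considering $\lceil s\rceil$ consecutive arrivals.

Suppose that $\rho_*\ge1$. By Theorem~\ref{t:stab}, under $\phi^h$ the fluid limit model is stable and the network is $h$-stable. The upper bound on $\bar\pi$ is Proposition~\ref{p:general} if $\rho_*>1$, and Proposition~\ref{p:KSRS}(ii) if $\rho_*=1$. The lower bound is Proposition~\ref{p:lower}.
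\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{t:sharp}]
For an admissible $h$, let $F=I_h$ if $\rho_*>1$ and $F=I_{\hat h}$ if $\rho_*=1$. In both cases
\[
F(s)/L(s)\to\infty,\qquad F(s)\le2h(s)L(s),\qquad F(s)=o(s).
\]
Clearly (b) implies (c). If (c) holds, the network is $h$-stable for some admissible $h$, by Lemma~\ref{l:some}. Propositions~\ref{p:general} and~\ref{p:KSRS}(ii) then give $\log\Psi(s)\ge cF(s)-C$ for large $s$, which implies (a).

If (a) holds, Lemma~\ref{l:minorant} provides an admissible $h$ with $h(s)\le\sqrt{\log\Psi(s)/L(s)}$ for large $s$. Then $F(s)=o(\log\Psi(s))$, and $\phi^h$ satisfies (b) by Theorem~\ref{t:main}. For the last assertion fix $x$ and put $\lambda=\lambda_1+\lambda_3$. For large $t$,
\[
\|P^t(x,\cdot)-\pi\|_{\rm TV}\ge\bar\pi(2\lambda t)-\pr\big(\|x\|+A_1(t)+A_3(t)\ge2\lambda t\big)\ge e^{-CF(t)}-e^{-ct}.
\]
As $F(t)=o(t)$, the right side is eventually at least $\frac12e^{-CF(t)}$. Its product with $\Psi(t)$ therefore tends to infinity.
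\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{l:minorant}
If $u:[1,\infty)\to[1,\infty)$ tends to infinity, there is an admissible gauge $h\le u$.
\end{lemma}

\begin{proof}
Let $h(s)=\inf_{t\ge1}u(t)\max(1,\sqrt{s/t})$. Then $1\le h\le u$. Each function in the infimum is non-decreasing in $s$ and becomes non-increasing when divided by $\sqrt s$, so the same is true of $h$. Finally, $h(s)\ge\min\big(s^{1/4},\inf_{t\ge\sqrt s}u(t)\big)\to\infty$.
\end{proof}

\begin{lemma}\label{l:poisson}
\leavevmode
\begin{enumerate}
\item[\rm(i)] For each $\theta_0$ there is $C$ such that $\E[e^{\theta\Delta(t)}]\le Ce^{C\theta^2t}$ for $0\le\theta\le\theta_0$ and $t\ge0$. In particular $\pr(\Delta(t)>\delta t)\le Ce^{-ct}$ for each fixed $\delta>0$.
\item[\rm(ii)] $\pr(W(t)>r)\le C(1+t)e^{-cr}$ for all $t,r\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one primitive process $\Pi$, of rate $\nu$. Let $M(u)=\Pi(u)-\nu u$.

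(i) Doob's $L_2$ inequality for the submartingales $e^{\pm\theta M/2}$ gives
\[
\E\Big[\sup_{u\le t}e^{\pm\theta M(u)}\Big]\le4\exp\big(\nu t(e^{\pm\theta}-1\mp\theta)\big)\le4e^{C\theta^2t}.
\]
The tail bound follows from Markov's inequality with $\theta$ small.

(ii) For a small fixed $\theta>0$, the processes $\exp\big(\theta(\pm M(u)-\eta\nu u)\big)$ are supermartingales. Hence the variables
\[
R_j=\sup_{u\ge0}\big(|M(j+u)-M(j)|-\eta\nu u\big),\qquad j=0,1,\dots,
\]
satisfy $\pr(R_j>r)\le2e^{-\theta r}$. If $j\le a\le j+1$ and $b\ge a$, then
\[
|M(b)-M(a)|\le\eta\nu(b-a)+2\eta\nu+2R_j .
\]
A union bound over $j\le t$ completes the proof.
\end{proof}

\end{document}
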